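\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title{Strongly almost disjoint sets and incidence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Balogh, Davis, Just, Shelah and
Szeptycki that, under their axiom CECA, an ``almost point-$<\tau$'' sequence
of sets becomes point-$<\tau$ after at most $\sigma$ points are deleted from
each term. The theorem is recast as a statement about the incidence graph, in
which sets and points play the same role. One induction on the number of
vertices then covers all values of the parameters. No cardinal exponentiation
is involved, and $\sigma$ need not be regular.
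\end{abstract}

\maketitle

Heath and Lindgren \cite{HL} asked whether a first countable Hausdorff space
that has a weakly uniform base must also have a point-countable one.
There is a counterexample under MA $+\ 2^{\aleph_0}>\aleph_2$ (see
\cite{DRW}), while under CH a counterexample needs more than $\aleph_\omega$
isolated points (see \cite{AJRS}). Balogh, Davis, Just, Shelah and Szeptycki
\cite{BDJSS} showed that their axiom CECA, which holds in $L$, excludes
counterexamples altogether. They deduced this from a combinatorial theorem, the
main result of their paper. Call a sequence $\la A_\alpha\ra_{\alpha<\kappa}$
\emph{point-$<\tau$} if each point belongs to $A_\alpha$ for fewer than $\tau$
indices $\alpha$. Their theorem gives conditions under which a sequence can be
made point-$<\tau$ by deleting at most $\sigma$ points from each term.

The closest earlier result is the theorem of Hajnal, Juh\'asz and Shelah
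\cite{HJS} on making strongly almost disjoint families disjoint, and the use of
induction on cardinality in such problems goes back to Miller \cite{M}.
Related disjointness theorems were later proved by Kojman \cite{K} from
Shelah's revised GCH, and by Soukup and Soukup \cite{SS} using Davies trees.
For the full theorem, the only earlier proof known to us is the one in
\cite{BDJSS}. It is an induction on $\kappa$ that rests on four lemmas and
distinguishes the cases
\[
\kappa\le\sigma,\qquad \sigma,\tau<\kappa,\qquad
\kappa=\tau=\sigma^+,\qquad \kappa=\tau>\sigma^+ .
\]
It needs a separate argument for points outside its chain of models, and it
makes repeated use of GCH, which must first be derived from CECA.

Our proof rests on the observation that the theorem has a form that is
symmetric in points and indices. Both of its alternative hypotheses imply a
single condition on common neighbors in the incidence graph, and we can then
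induct on the number of \emph{vertices}, counting points and indices together.
The initial case becomes trivial, no vertex under consideration lies outside
the chain, and one argument serves both sides of the graph. The four cases
and all uses of GCH disappear.

From \cite{BDJSS} we keep the plan of inducting along a chain supplied by
CECA, and the way in which weak closure is combined with elementarity.
Well-orderings in which each vertex has few earlier neighbors come from the
coloring number of Erd\H{o}s and Hajnal \cite{EH}, and concatenating them along
a chain is standard; see for example \cite{BCKR}. A two-sided common neighbor
operation appears, for a different purpose, in \cite[Section~3.1]{K}.

Section~1 recalls the axiom and makes a routine adjustment to its chains.
Section~2 contains the proof of the theorem. In Section~3 we read off from the
same induction the companion result of \cite{BDJSS} on finite multiplicities,
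and show that $\tau$ has to be regular. None of the proofs depends on a result
from the papers cited.

\section{The axiom CECA}

\begin{definition}[\cite{BDJSS}]
A set $M$ is \emph{weakly closed} if, whenever $\mu$ is an infinite regular
cardinal, each member of $[M]^\mu$ has a subset $I$ of size $\mu$ with
$[I]^{<\mu}\subseteq M$.

CECA is the following assertion. Let $\lambda<\Theta$ be uncountable cardinals
and let $A,B\in H(\Theta)$, where $|A|=\lambda$ and $|B|<\lambda$. Then $A$ is
covered by a continuous increasing chain $\la M_\xi\ra_{\xi<\cf\lambda}$ of
weakly closed elementary submodels of $H(\Theta)$, each of size less than
$\lambda$, such that $B\in M_0$ and
$\la M_\xi\ra_{\xi\le\eta}\in M_{\eta+1}$ for $0<\eta<\cf\lambda$.
\end{definition}

After thinning out such a chain, small elements of the models are also subsets
of them.

\begin{lemma}\label{chain}
Assume CECA. Let $\rho$ be regular and uncountable, let $W$ be a set of size
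$\lambda\ge\rho$, let $p$ be any set, and let $\Theta$ be a sufficiently large
regular cardinal. Then $W$ is covered by a continuous increasing chain
$\la M_\xi\ra_{\xi<\cf\lambda}$ of weakly closed elementary submodels of
$H(\Theta)$, each of size less than $\lambda$, such that $p\in M_0$ and, for
all $\xi$,
\begin{equation}\label{small}
Y\in M_\xi\ \text{ and }\ |Y|<\rho\quad\text{imply}\quad Y\subseteq M_\xi .
\end{equation}
\end{lemma}

\begin{proof}
Apply CECA to $A=W\cup\rho$ and $B=\{p,\rho\}$; then $p,\rho\in M_0$.
Condition \eqref{small} holds whenever $M_\xi\cap\rho$ is an ordinal, since
then $|Y|\subseteq M_\xi$ and $M_\xi$ contains a map from $|Y|$ onto $Y$. So it
suffices to find a closed unbounded set of such $\xi$ and pass to the
corresponding subchain.

If $\lambda=\rho$, then $M_\xi\cap\rho=\xi$ on a closed unbounded set, because
$\rho$ is regular and uncountable. If $\lambda>\rho$, then $|M_\eta|\ge\rho$ for
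some $\eta>0$, since the union of a chain of sets of size less than $\rho$ has
size at most $\rho$. As $M_\eta\in M_{\eta+1}$, there is a map from $M_\eta$
onto $\rho$ in $M_{\eta+1}$. As $M_\eta\subseteq M_{\eta+1}$, it follows that
$\rho\subseteq M_\xi$ for all $\xi>\eta$.
\end{proof}

\section{The main theorem}

For regular $\sigma$ the following is \cite[Theorem~2]{BDJSS}.

\begin{theorem}\label{main}
Assume CECA. Let $\sigma$ and $\tau$ be infinite cardinals with $\tau$ regular.
Let $\la A_\alpha\ra_{\alpha<\kappa}$ be a sequence of sets, possibly with
repetitions, that satisfies one of these two conditions:
\begin{enumerate}
\item[(a)] Each $I\in[\kappa]^\tau$ has a subset $J$ with $|J|<\tau$ and
$|\bigcap_{\alpha\in J}A_\alpha|<\sigma$.
\item[(b)] Each $I\in[\kappa]^\tau$ has a subset $J$ with $|J|<\tau$ and
$|\bigcap_{\alpha\in J}A_\alpha|\le\sigma$, and each set of size $\sigma$ is
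contained in $A_\alpha$ for at most $\sigma$ indices $\alpha$.
\end{enumerate}
Then $\la A_\alpha\setminus A'_\alpha\ra_{\alpha<\kappa}$ is point-$<\tau$ for
some choice of sets $A'_\alpha\in[A_\alpha]^{\le\sigma}$.
\end{theorem}

\noindent\emph{Proof.}
We may assume that $X=\bigcup_{\alpha<\kappa}A_\alpha$ is disjoint from
$\kappa$. Let $G$ be the bipartite graph on $\kappa\cup X$ in which an index
$\alpha$ and a point $x$ are adjacent when $x\in A_\alpha$. Write $N(J)$ for
the set of vertices adjacent to every member of $J$. Put
\[
c(\alpha)=\sigma^+\ \ (\alpha<\kappa),\qquad c(x)=\tau\ \ (x\in X),\qquad
\rho=\max\{\sigma^+,\tau\}.
\]
These cardinals are regular, and $\rho$ is uncountable. All that we need from
(a) or (b) is that, for every vertex $v$,
\begin{equation}\label{hyp}
\begin{gathered}
\text{each set $I$ of $c(v)$ neighbors of $v$ has a subset $J$}\\
\text{with $|J|<c(v)$ and $|N(J)|<\rho$.}
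\end{gathered}
\end{equation}
If $v$ is a point, take the set $J$ given by (a) or (b), which we may assume
nonempty. If $v$ is an index, take any $J\in[I]^\sigma$. Under (b) we have
$|N(J)|\le\sigma$. Under (a) we have $|N(J)|<\tau$, since (a) does not allow
$\tau$ of the sets $A_\alpha$ to have $\sigma$ points in common.

\begin{lemma}\label{order}
Every set $W$ of vertices has a well-ordering in which each $v\in W$ is
preceded by fewer than $c(v)$ of its neighbors.
\end{lemma}

The theorem follows at once. Order $\kappa\cup X$ in this way, and let
$A'_\alpha$ consist of the points of $A_\alpha$ that precede $\alpha$. Then
$|A'_\alpha|\le\sigma$. If $x\in A_\alpha\setminus A'_\alpha$, then $\alpha$ is
a neighbor of $x$ that precedes $x$, and there are fewer than $\tau$ of these.

\begin{proof}[Proof of Lemma~\ref{order}]
We use induction on $\lambda=|W|$. If $\lambda<\rho$, list first the vertices
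with $c(v)<\rho$ and then those with $c(v)=\rho$. The former all lie on one side
of $G$, so they have no earlier neighbors. The latter have fewer than $\rho$
predecessors altogether.

Now let $\lambda\ge\rho$, and take the chain that Lemma~\ref{chain} gives for
$W$ and $p=G$. We claim that, for all $\xi$,
\begin{equation}\label{closed}
\text{a vertex $v\notin M_\xi$ has fewer than $c(v)$ neighbors in $M_\xi$.}
\end{equation}
Otherwise weak closure gives a set $I$ of $c(v)$ neighbors of $v$ with
$[I]^{<c(v)}\subseteq M_\xi$. Choose $J\subseteq I$ as in \eqref{hyp}. Then
$J\in M_\xi$, so $N(J)\in M_\xi$, and \eqref{small} yields
$v\in N(J)\subseteq M_\xi$, a contradiction.

By continuity, $W$ is partitioned into the blocks $W_0=W\cap M_0$ and
$W_{\xi+1}=W\cap(M_{\xi+1}\setminus M_\xi)$ for $\xi<\cf\lambda$. Each block has
size less than $\lambda$. Order it by the inductive hypothesis, and place the
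blocks one after another. A vertex $v$ has fewer than $c(v)$ earlier neighbors
in its own block. If $v\in W_{\xi+1}$, its other earlier neighbors lie in
$M_\xi$, so by \eqref{closed} there are fewer than $c(v)$ of those as well.
Since $c(v)$ is infinite, this proves the lemma, and with it the theorem.
\end{proof}

For comparison, \eqref{closed} read at a point is the conclusion of Lemma~4 of
\cite{BDJSS}, and read at an index it is the conclusion of Lemmas~6 and~7 of
that paper.

\section{A related theorem and an example}

For regular $\sigma$ the next result is \cite[Theorem~3]{BDJSS}, where it is
derived from the main theorem by two further inductions. We obtain it by
counting neighbors in the ordering just constructed. Its last hypothesis holds
automatically if the pairwise intersections have size less than $\sigma$.

\begin{theorem}\label{finite}
Assume CECA. Let $\sigma$ be infinite and $1\le n<\omega$. Suppose that
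$|A_\alpha|\le\sigma^{+n}$ for $\alpha<\kappa$, that
$|A_\alpha\cap A_\beta|\le\sigma$ for $\alpha<\beta<\kappa$, and that each set
of size $\sigma$ is contained in $A_\alpha$ for at most $\sigma$ indices
$\alpha$. Then $\la A_\alpha\setminus A'_\alpha\ra_{\alpha<\kappa}$ is
point-$<n+1$ for some choice of sets $A'_\alpha\in[A_\alpha]^{\le\sigma}$.
\end{theorem}

\begin{proof}
Condition (b) holds with $\tau=\aleph_0$, so that $\rho=\sigma^+$. Carry out
the construction of Lemma~\ref{order}, but whenever $|W|>\sigma^{+n}$ apply
Lemma~\ref{chain} with $\sigma^{+(n+1)}$ in place of $\rho$. This only
strengthens \eqref{small}. Let $k(W)$ be the number of cardinals among
$\sigma^+,\dots,\sigma^{+n}$ that are at most $|W|$. It suffices to check,
inductively, that each point $x\in W\cap X$ has at most $k(W)$ earlier
neighbors.

If $|W|\le\sigma$, the points are listed first and have none. In the inductive
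step the case $x\in W_0$ is immediate, so let $x\in W_{\xi+1}$. If
$|W|\le\sigma^{+n}$, then $k(W_{\xi+1})<k(W)$, and $x$ has at most one neighbor
in $M_\xi$, because $A_\alpha\cap A_\beta\subseteq M_\xi$ for distinct
$\alpha,\beta\in\kappa\cap M_\xi$. If $|W|>\sigma^{+n}$, then
$k(W_{\xi+1})\le k(W)$, and $x$ has no neighbor in $M_\xi$, because
$A_\alpha\subseteq M_\xi$ for $\alpha\in\kappa\cap M_\xi$.
\end{proof}

The regularity of $\sigma$ has turned out to be unnecessary. A variant of the
familiar graph of nodes and branches of a tree shows, in ZFC, that the
regularity of $\tau$ cannot be dropped.

\begin{example}
For $\sigma=\aleph_0$ and $\tau=\kappa=\aleph_\omega$ there is a sequence that
satisfies (a) but not the conclusion of Theorem~\ref{main}.
\end{example}

\begin{proof}
Let $X$ be the set of functions from $\omega$ to $\omega_\omega$. For each
$n<\omega$ and each $s\colon n\to\omega_\omega$, list the set
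$\{x\in X: s\subseteq x\}$ exactly $\aleph_n$ times. This gives $\aleph_\omega$
terms in all. Any $\aleph_\omega$ of them include a countably infinite
collection that come from distinct sequences $s$, and these have at most one
common point. Thus (a) holds. If each $A'_\alpha$ is countable, then some
$x\in X$ lies in no $A'_\alpha$, since $|X|>\aleph_\omega$ by K\"onig's theorem.
This point belongs to $A_\alpha\setminus A'_\alpha$ for
$\sum_n\aleph_n=\aleph_\omega$ indices $\alpha$.
\end{proof}

\end{document}
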